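# Every separable Banach space has an ultrafilter basis: a solution of Kadets' continuity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, a single ultrafilter $\mathcal V$ on $\mathbb N$ such that every separable infinite-dimensional Banach space has a $\mathcal V$-basis whose coordinate functionals are all discontinuous. This answers negatively the problem of Ganichev and Kadets on the continuity of coordinates of filter bases. Discontinuity cannot be avoided in general: for every biorthogonal sequence in Pisier's space, the partial sums of some vector tend to infinity in norm. We also settle Kochanek's question on filter bases with individual brackets.

## 1. Introduction

All filters on $\mathbb N=\{1,2,\dots\}$ are proper and contain the cofinite sets. The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. A sequence $(e_n)$ in a Banach space $X$ is an *$\mathcal F$-basis* if for every $x\in X$ there is a unique scalar sequence $(a_n)$ with
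$$x=\lim_{n\to\mathcal F}\sum_{k\le n}a_ke_k$$
in norm. The coordinate functionals $e_n^*(x)=a_n$ are linear and biorthogonal to $(e_n)$. Put $S_nx=\sum_{k\le n}e_k^*(x)e_k$. Following [Ko], the basis has *individual brackets* if for every $x$ there is $A\in\mathcal F$ such that the subsequence $(S_nx)_{n\in A}$ converges to $x$.

### Previous results

Ganichev and Kadets [GK] asked in 2001 whether every filter basis is a minimal sequence. Equivalently, must its coordinate functionals be continuous? Kadets posed the problem again in 2011. The answer is known to be positive in the following cases:

- filters of character less than $\mathfrak p$ (Kochanek [Ko]; the method is analysed in [AKPS]);
- projective filters, assuming large cardinals (Kania and Swaczyna [KS]);
- analytic filters, in ZFC (de Rancourt, Kania and Swaczyna [RKS, Theorem A]).

The general problem is recorded as open in [RKS, Question 1], [ARTT] and [KM].

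One reason to study filter bases is that they might replace Schauder bases in spaces that have none [RKS]. Avilés, Rosendal, Taylor and Tradacete [ARTT] observed that a finite-dimensional decomposition yields a filter basis, so Szarek's space has a filter basis but no Schauder basis. I know of no earlier existence result for a space without a finite-dimensional decomposition.

Kochanek [Ko, Theorem 2] proved that certain filter bases derived from Schauder bases have individual brackets, and asked whether some filter basis fails to have them.

### New results

**Theorem A.** *There is a free ultrafilter $\mathcal V$ on $\mathbb N$ such that every separable infinite-dimensional Banach space over $\mathbb K$ has a $\mathcal V$-basis all of whose coordinate functionals are discontinuous. Moreover, this basis does not have individual brackets.*

Thus Kadets' problem has a negative answer in every separable infinite-dimensional space, including $\ell_2$. At the same time, the filter version of Banach's basis problem has a positive answer, even for spaces without the approximation property.

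If continuous coordinates are required, the basis problem has the opposite answer.

**Theorem B.** *There is a separable infinite-dimensional real Banach space $\mathcal P$, namely Pisier's space, such that for every biorthogonal sequence $(e_n,e_n^*)\subset\mathcal P\times\mathcal P^*$ some $x\in\mathcal P$ satisfies*
$$\Big\|\sum_{k\le n}e_k^*(x)e_k\Big\|\longrightarrow\infty .$$

So $\mathcal P$ has filter bases, but none with all coordinates continuous. By [RKS, Theorem A], it has no basis with respect to any analytic filter, and in particular no statistical basis. It also has no Markushevich basis with individual brackets in the sense of Kadets [Ka], that is, none for which every vector is the limit of a subsequence of its partial sums. This contrasts with Terenzi's theorem that every separable Banach space has a strong Markushevich basis [T].

**Theorem C.** *Every $\mathcal F$-basis with continuous coordinate functionals has individual brackets.*

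Theorems A and C answer Kochanek's question both with and without the continuity assumption.

### Outline of the proof of Theorem A

We build an overcomplete sequence in $X$ in which every vector has many expansions that converge after bracketing. Inside the brackets we place *tests*: partial sums whose behaviour is governed by prescribed linear forms in the coefficients. We then need an ultrafilter for which the expansions passing the tests form an algebraic complement to the expansions of zero.

We obtain this complement as the kernel of a functional that is linear over Robinson's asymptotic field $\mathbb L$ (see [LR]). This is possible because $\mathbb L$ and the space of expansions of zero have the same dimension, $\mathfrak c=2^{\aleph_0}$, over $\mathbb K$.

Sections 2–5 prove Theorem A. Sections 6 and 7 are independent of them.

## 2. The model

Nothing in this section depends on the Banach space. On $\mathbb K^d$ we write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell_1$-norm, and $\langle\psi,w\rangle=\sum_i\psi_iw_i$ for the bilinear pairing.

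### Tests

For $j\ge1$, let $\Psi_j$ be a finite, linearly ordered $1$-net in the ball of radius $2^{j^2}$ of $\mathbb K^j$. Put
$$E_j=\mathbb K^j\oplus\mathbb K^{\Psi_j}\oplus\mathbb K^{\Psi_j},\qquad t_j=2^{j^2}\dim E_j .$$
Denote the unit vectors of the three summands by $\delta_i$, $u_\psi$ and $u'_\psi$. Write $y\in E_j$ as
$$y=y^0+\sum_{\psi}(y_\psi u_\psi+y'_\psi u'_\psi),\qquad y^0\in\mathbb K^j.$$

The *special basis* of $E_j$ consists of the pairs
$$u_\psi,\quad t_j^{-1}u'_\psi-u_\psi\qquad(\psi\in\Psi_j,\text{ in order}),$$
followed by the vectors $\delta_i-\sum_\psi\psi_iu'_\psi$ for $i\le j$. The corresponding coefficients of $y$ are
$$y_\psi+t_j\big(y'_\psi+\langle\psi,y^0\rangle\big),\qquad t_j\big(y'_\psi+\langle\psi,y^0\rangle\big),\qquad y^0_i .$$
Let $\Pi_\psi y$ be the partial sum of this expansion that ends with $u_\psi$. Then
$$\Pi_\psi y=\sum_{\phi<\psi}\Big(y_\phi u_\phi+\big(y'_\phi+\langle\phi,y^0\rangle\big)u'_\phi\Big)+\big(y_\psi+t_jy'_\psi+\langle\psi,t_jy^0\rangle\big)u_\psi .$$
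Consequently,
$$\big\|\Pi_\psi y-\langle\psi,t_jy^0\rangle u_\psi\big\|_1\le\|y\|_1+\#\Psi_j\,2^{j^2}|y|+t_j|y|\le3t_j|y|. \tag{1}$$

### Rounds

Partition $\mathbb N$ into consecutive intervals $I_j$ with $\#I_j=t_j^2$. We call $r\in I_j$ a *round* of *level* $j(r)=j$. Let $H_j=\bigoplus_{r\in I_j}E_j$ with the Euclidean norm, and put
$$\mathbf H=\prod_jH_j=\prod_rE_{j(r)}.$$
For $h\in\mathbf H$, write $h^{[j]}\in H_j$ and $h_r\in E_{j(r)}$ for its components. Define
$$\mathbf H_0=\{h\in\mathbf H:|h^{[j]}|\to0\},\qquad w_r(h)=t_{j(r)}h_r^0\in\mathbb K^{j(r)}.$$

Let $\pi_j:\mathbb K^{\mathbb N}\to\mathbb K^j$ be the projection onto the first $j$ coordinates. Define an injective linear map $V:\mathbb K^{\mathbb N}\to\mathbf H$ by
$$(V\xi)_r=2^{-j}t_j^{-1}\pi_j\xi\in\mathbb K^j\subset E_j\qquad(r\in I_j).$$
For $r\in I_j$ we have
$$w_r(V\xi)=2^{-j}\pi_j\xi,\qquad |(V\xi)^{[j]}|=t_j|(V\xi)_r|=2^{-j}|\pi_j\xi|. \tag{2}$$

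**Lemma 1.** *There are a free ultrafilter $\mathcal U$ on the set of rounds and numbers $\alpha_r\in(0,1]$ such that:*

1. *$\lim_{\mathcal U}t_{j(r)}|h_r|=0$ for every $h\in\mathbf H_0$;*
2. *$\lim_{\mathcal U}\alpha_r=0$, but no subsequence $(\alpha_r)_{r\in B}$ with $B\in\mathcal U$ converges to $0$.*

*Proof.* Given finitely many elements of $\mathbf H_0$, the sum of their squared level-$j$ norms is less than $1$ for all large $j$. Since $\#I_j=t_j^2$, averaging shows that every finite intersection of the sets
$$\{r:t_{j(r)}|h_r|<1\}\qquad(h\in\mathbf H_0) \tag{3}$$
meets $I_j$ for all large $j$.

Partition the set of levels into infinite sets $C_1,C_2,\dots$. Let $\mathcal J$ be the filter of sets $J$ such that $C_k\setminus J$ is finite for all but finitely many $k$. Its members are infinite, so some ultrafilter $\mathcal U$ contains all the sets (3) and all the sets $\bigcup_{j\in J}I_j$ with $J\in\mathcal J$. This ultrafilter is free. Rescaling $h$ gives assertion 1.

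Put $\alpha_r=1/k$ when $j(r)\in C_k$. Then $\lim_{\mathcal U}\alpha_r=0$. If $(\alpha_r)_{r\in B}$ converges to $0$, then $j(B)$ meets every $C_k$ in a finite set. Hence $\mathbb N\setminus j(B)\in\mathcal J$ and $B\notin\mathcal U$. ∎

Fix $\mathcal U$ and $(\alpha_r)$, and put
$$\mathbf Q=\{h\in\mathbf H:\lim_{\mathcal U}t_{j(r)}|h_r|=0\}\supset\mathbf H_0,\qquad \Omega=\{(r,\psi):\psi\in\Psi_{j(r)}\}.$$
An ultrafilter on $\Omega$ *lies over* $\mathcal U$ if its image under $(r,\psi)\mapsto r$ is $\mathcal U$.

## 3. An overcomplete sequence in every space

The next lemma combines Dvoretzky's theorem with the construction of weak\* basic sequences of Johnson and Rosenthal [JR].

**Lemma 2.** *There are integers $d_j\ge1$ with the following property. Every separable infinite-dimensional Banach space $X$ admits operators $G_j:X\to H_j$ and finite-dimensional subspaces $\{0\}=F_0\subset F_1\subset\cdots$ with dense union such that:*

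*(a) $\|G_j\|\le2$, and $G_j$ vanishes on $F_{j-1}$;*

*(b) for each $y\in H_j$ there is $f\in F_j$ with $\|f\|\le6|y|$, $G_jf=y$, and $G_if=0$ for $i\ne j$;*

*(c) for each $x\in X$ there is $f\in F_j$ with $\|f\|\le2\|x\|$ and $G_if=G_ix$ for $i\le j$;*

*(d) $Z_j=F_j\cap\bigcap_i\ker G_i$ has dimension $d_j$.*

*Proof.* Put $D_j=\sum_{i\le j}\dim H_i$, $m_0=0$, $m_j=m_{j-1}+1+81^{D_j}$ and $d_j=m_j-D_j$. Let $(x_j)$ be dense in $X$. Let $\Gamma_j\subset X^*$ denote the span of the coordinates of $G_1,\dots,G_j$, with $\Gamma_0=\{0\}$. We arrange inductively that $\dim F_j=m_j$ and
$$\|\gamma\|\le2\|\gamma|_{F_j}\|\qquad(\gamma\in\Gamma_j). \tag{4}$$

By Dvoretzky's theorem there is a linear map $T:H_j\to F_{j-1}^\perp\subset X^*$ with $|c|\le\|Tc\|\le2|c|$. Define $G_j$ by $\langle c,G_jx\rangle=(Tc)(x)$. This gives (a), and $\Gamma_j=\Gamma_{j-1}+TH_j$.

The unit sphere of $\Gamma_j$ has a $\frac14$-net with at most $81^{D_j}$ elements. For each element of the net, choose a unit vector on which it has modulus at least $\frac34$. Let $F_j$ be an $m_j$-dimensional subspace containing these vectors, $F_{j-1}$ and $x_j$. Then (4) holds.

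By (4) and the Hahn–Banach theorem, every functional $\lambda$ on $\Gamma_j$ is evaluation at some $f\in F_j$ with $\|f\|\le2\|\lambda\|$. This proves (c).

For $\gamma\in\Gamma_{j-1}$, the previous instance of (4) gives $\|\gamma\|\le2\|\gamma+Tc\|$. Hence $|c|\le3\|\gamma+Tc\|$. Therefore $\lambda(\gamma+Tc)=\langle c,y\rangle$ is well defined and has norm at most $3|y|$. This proves (b), since $G_i$ vanishes on $F_j$ for $i>j$.

Finally, $(G_1,\dots,G_j)$ maps $F_j$ onto a space of dimension $D_j$, which gives (d). ∎

Let $\mathfrak X$ be the set of infinite-dimensional closed subspaces of $C([0,1],\mathbb K)$. It has cardinality at most $\mathfrak c$ and contains a copy of every separable infinite-dimensional Banach space. Fix infinite sets $A^X\subset\mathbb N$, for $X\in\mathfrak X$, with pairwise finite intersections.

Now fix $X\in\mathfrak X$ and apply Lemma 2. By (a) and density, $G=(G_j)_j$ maps $X$ into $\mathbf H_0$. We make three choices.

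**Lifts.** For $r\in I_j$, apply (b) to the unit vectors of the $r$th copy of $E_j$. This gives a linear map $L_r:E_j\to F_j$ such that $GL_ry$ equals $y$ in round $r$ and zero in all other rounds, and
$$\|L_ry\|\le6\|y\|_1. \tag{5}$$

**Kernel vectors.** Partition $\mathbb N$ into consecutive intervals $J_r$ with $\#J_r=d_{j(r)}$. Let $(z_m)_{m\in J_r}$ be a basis of $Z_{j(r)}$.

**Markers.** Partition $A^X$ into infinite sets $A_m$ with $\min A_m\ge m$. Since $\sum_j2^{-j}\sqrt j<\infty$, (b) and (2) give vectors $v_m\in X$ with
$$Gv_m=V\mathbf 1_{A_m}.$$

For each $r$, the map $(y,(b_m)_{m\in J_r})\mapsto L_ry+\sum_{m\in J_r}b_mz_m$ is injective. Let $\mathcal S_0$ be the space of pairs $(h,b)\in\mathbf H\times\mathbb K^{\mathbb N}$ for which the series
$$\sigma_0(h,b)=\sum_r\Big(L_rh_r+\sum_{m\in J_r}b_mz_m\Big)$$
converges, normed by the supremum of the norms of its partial sums. Passing to partial sums identifies $\mathcal S_0$ with the space of convergent sequences $(s_r)$ in $X$ such that
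$$s_r-s_{r-1}\in L_rE_{j(r)}+Z_{j(r)}\qquad(s_0=0). \tag{6}$$
In particular, $\mathcal S_0$ is a Banach space.

**Lemma 3.** *The operator $\sigma_0:\mathcal S_0\to X$ is surjective and has infinite-dimensional kernel.*

*Proof.* Given $x\in X$, choose $p_j\in F_{j-1}$ with $p_j\to x$. Let $r\in I_j$. By (c), there is $f\in F_{j-1}$ with $\|f\|\le2\|x-p_j\|$ and $G_if=G_i(x-p_j)$ for $i<j$. By (b), there is $f'\in F_j$ with $\|f'\|\le6|G_jx|$ such that $Gf'$ agrees with $Gx$ in the rounds $q\in I_j$ with $q\le r$, and vanishes in all other rounds.

Put $s_r=p_j+f+f'\in F_j$. Then $s_r\to x$. Also, $Gs_r$ agrees with $Gx$ in the rounds $q\le r$ and vanishes in later rounds. Thus $s_r-s_{r-1}-L_r(Gx)_r\in Z_j$, so (6) holds. This proves surjectivity.

For $0\ne z\in Z_1$ and any $(c_r)\in c_0$, the sequence $s_r=c_rz$ satisfies (6) and tends to zero. So the kernel is infinite-dimensional. ∎

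Surjective operators form an open set. Choose $\varepsilon>0$ such that $\sigma_0+K$ is surjective whenever $\|K\|\le2\varepsilon$. Then choose numbers $\kappa_m>0$ so small that
$$\Big\|\sum_{m\in J_r}b_m\kappa_mv_m\Big\|\le\varepsilon2^{-r}\Big\|L_ry+\sum_{m\in J_r}b_mz_m\Big\| \tag{7}$$
for all $r$, all $y\in E_{j(r)}$ and all scalars $b_m$.

**Definition of $(e_n)$.** The sequence $(e_n)$ is a concatenation of finite blocks. Block $r$ consists of the image under $L_r$ of the special basis of $E_{j(r)}$, followed by the vectors $z_m+\kappa_mv_m$ for $m\in J_r$.

Let $n(r,\psi)$ be the position of $L_ru_\psi$ in this sequence. **These positions do not depend on $X$.** We regard $\Omega$ as a subset of $\mathbb N$ through the injection $(r,\psi)\mapsto n(r,\psi)$.

Using the special bases, identify an arbitrary coefficient sequence $a=(a_n)$ with a pair $(h,b)\in\mathbf H\times\mathbb K^{\mathbb N}$. The sum of the blocks preceding block $r$ is
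$$\Sigma_r(a)=\sum_{q<r}\Big(L_qh_q+\sum_{m\in J_q}b_m(z_m+\kappa_mv_m)\Big).$$
The partial sum at position $n(r,\psi)$ is
$$s_{r,\psi}(a)=\Sigma_r(a)+L_r\Pi_\psi h_r.$$
By (1) and (5),
$$\big\|s_{r,\psi}(a)-\Sigma_r(a)-\langle\psi,w_r(h)\rangle L_ru_\psi\big\|\le18\,t_{j(r)}|h_r|. \tag{8}$$
Finally, put
$$\beta(a)=\sum_m\kappa_mb_m\mathbf 1_{A_m}\in\mathbb K^{\mathbb N}.$$
The sets $A_m$ are disjoint, so $\beta(a)$ is well defined and determines $b$.

**Lemma 4.** *Let $a=(h,b)$ and $x\in X$. Suppose that $\lim_{\mathcal U}\Sigma_r(a)=x$, or that $s_{r,\psi}(a)\to x$ along some ultrafilter lying over $\mathcal U$. Then*
$$Gx=h+V\beta(a)\qquad\text{and}\qquad h\in\mathbf Q.$$

*Proof.* Let $s$ stand for $\Sigma_r(a)$ or $s_{r,\psi}(a)$, according to the hypothesis. Write $j=j(r)$ and $\beta=\beta(a)$.

We have $G_iv_m=0$ for $m>i$, because $\min A_m\ge m$. If $i<r$, every index $m\le i$ belongs to $\bigcup_{q<r}J_q$. Therefore
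$$G_is=\begin{cases}(h+V\beta)^{[i]},& i<j,\\ (V\beta)^{[i]},& j<i<r.\end{cases}$$
Fixing $i$ and passing to the limit gives $Gx=h+V\beta$.

For large $r$ we have $j+1<r$. Taking $i=j+1$ and using (2), we get
$$t_j|(V\beta)_r|=2^{-j}|\pi_j\beta|\le2|G_{j+1}s|\le4\|s-x\|+2|G_{j+1}x|.$$
The right side tends to zero along the given ultrafilter, so $V\beta\in\mathbf Q$. Since $Gx\in\mathbf H_0\subset\mathbf Q$, also $h\in\mathbf Q$. ∎

Let $\mathcal S$ be the vector space of all $a$ for which the norm limit $\sigma(a)=\lim_{\mathcal U}\Sigma_r(a)$ exists. Put
$$N_X=\beta(\ker\sigma)\subset\mathbb K^{\mathbb N}.$$

**Lemma 5.**

1. *$\sigma$ maps $\mathcal S$ onto $X$.*
2. *The map $(h,b)\mapsto h$ is a linear bijection from $\ker\sigma$ onto $VN_X$, and $VN_X\subset\mathbf Q$.*
3. *Each $N_X$ has algebraic dimension $\mathfrak c$, and the sum of the spaces $N_X$, $X\in\mathfrak X$, is direct.*

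*Proof.* By (7), the formula
$$K(h,b)=\sum_r\sum_{m\in J_r}b_m\kappa_mv_m$$
defines an operator $K:\mathcal S_0\to X$ as a sum of finite-rank operators of norms at most $2\varepsilon2^{-r}$. Thus $K$ is compact and $\|K\|\le2\varepsilon$. We have $\mathcal S_0\subset\mathcal S$ and $\sigma|_{\mathcal S_0}=\sigma_0+K$. This proves assertion 1.

For $a=(h,b)\in\ker\sigma$, Lemma 4 gives $h=-V\beta(a)\in\mathbf Q$. Since $V$ is injective and $\beta(a)$ determines $b$, assertion 2 follows. In particular, $\dim N_X=\dim\ker\sigma$.

If $\sigma_0+K$ had finite-dimensional kernel, it would be Fredholm. Then $\sigma_0$ would be Fredholm too, contrary to Lemma 3. So $\ker\sigma$ contains an infinite-dimensional Banach space and has dimension at least $\mathfrak c$. Its cardinality is at most $\mathfrak c$, so $\dim N_X=\mathfrak c$.

Every nonzero element of $N_X$ has infinite support contained in $A^X$. The sets $A^X$ have pairwise finite intersections, so the sum is direct. ∎

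## 4. The ultrafilter

The spaces $N_X$ have now been fixed for all $X\in\mathfrak X$.

**Proposition 6.** *There is an ultrafilter $\mathcal V$ on $\Omega$, lying over $\mathcal U$, such that the space*
$$W=\Big\{h\in\mathbf Q:\lim_{(r,\psi)\to\mathcal V}\langle\psi,w_r(h)\rangle=0\Big\}$$
*satisfies $\mathbf Q=W\oplus VN_X$, algebraically, for every $X\in\mathfrak X$.*

*Proof.* "Almost all" refers to $\mathcal U$.

*Step 1: a field.* Call a scalar sequence $(c_r)$ *moderate* if, for some $p\in\mathbb N$, we have $|c_r|\le2^{pj(r)}$ for almost all $r$. Call it *negligible* if, for each $p\in\mathbb N$, we have $|c_r|\le2^{-pj(r)}$ for almost all $r$. Let $\mathbb L$ be the ring of moderate sequences modulo the ideal of negligible ones.

Since $\mathcal U$ is an ultrafilter, a sequence that is not negligible satisfies $|c_r|>2^{-pj(r)}$ for some $p$ and almost all $r$. Hence $\mathbb L$ is a field containing $\mathbb K$. It has cardinality $\mathfrak c$, and the classes of the sequences $(2^{sj(r)})_r$, for $s\in\mathbb R$, are linearly independent over $\mathbb K$. Thus
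$$\dim_{\mathbb K}\mathbb L=\mathfrak c.$$

Let $M$ be the space of sequences $(y_r)\in\prod_r\mathbb K^{j(r)}$ with $(|y_r|)$ moderate, modulo those with $(|y_r|)$ negligible. This is a vector space over $\mathbb L$. It carries the $\mathbb L$-bilinear form
$$\big\langle[\varphi_r],[y_r]\big\rangle=\big[\langle\varphi_r,y_r\rangle\big].$$
The form is nondegenerate: if $[y_r]\ne0$, take $\varphi_r=\overline{y_r}/|y_r|$ wherever $y_r\ne0$. Define a $\mathbb K$-linear map $w:\mathbf Q\to M$ by $w(h)=[w_r(h)]$.

*Step 2: a common complement.* We claim that $wV$ takes $\mathbb K$-independent families in $\bigoplus_XN_X$ to $\mathbb L$-independent families in $M$.

Let $\xi^1,\dots,\xi^k$ be independent over $\mathbb K$. Their images under some $\pi_{j_0}$ are independent. So there is $C$ such that
$$\max_i|c_i|\le C\Big|\sum_ic_i\pi_j\xi^i\Big|\qquad(j\ge j_0,\ c_i\in\mathbb K).$$
By (2), a relation $\sum_i[c_{i,r}]\,w(V\xi^i)=0$ says that $2^{-j(r)}\big|\sum_ic_{i,r}\pi_{j(r)}\xi^i\big|$ is negligible. The inequality then shows that every $(c_{i,r})_r$ is negligible. This proves the claim.

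For each $X$, choose a $\mathbb K$-linear bijection $\theta_X:N_X\to\mathbb L$. This is possible because both dimensions are $\mathfrak c$. By Lemma 5(3) and the claim, $wV$ takes the union of Hamel bases of the spaces $N_X$ to an $\mathbb L$-independent family. Hence there is an **$\mathbb L$-linear** functional $\Theta:M\to\mathbb L$ with
$$\Theta\big(w(V\xi)\big)=\theta_X(\xi)\qquad(X\in\mathfrak X,\ \xi\in N_X).$$
Put $W_0=\ker(\Theta\circ w)$. Since $\Theta\circ w$ maps each $VN_X$ bijectively onto $\mathbb L$, we have
$$\mathbf Q=W_0\oplus VN_X\qquad(X\in\mathfrak X).$$

*Step 3: realizing $W_0$.* For $h\in\mathbf Q$, let
$$C(h)=\{(r,\psi)\in\Omega:|\langle\psi,w_r(h)\rangle|<1\}.$$
We show that the following sets have the finite intersection property:
$$\{(r,\psi):r\in B\}\ \ (B\in\mathcal U),\qquad C(h)\ \ (h\in W_0),\qquad \Omega\setminus C(h)\ \ (h\in\mathbf Q\setminus W_0). \tag{9}$$

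Fix $B\in\mathcal U$ and a finite set $D\subset\mathbf Q$. Let $M_0$ be the $\mathbb L$-span of $w(D)$. The functionals $\langle\varphi,\cdot\rangle$, for $\varphi\in M$, form an $\mathbb L$-vector space that separates the points of the finite-dimensional space $M_0$. Their restrictions therefore exhaust its dual. So there is $\varphi=[\varphi_r]\in M$ with
$$\langle\varphi,w(h)\rangle=\Theta(w(h))\qquad(h\in D).$$
For $h\in D$, the sequence $\langle\varphi_r,w_r(h)\rangle$ is thus negligible exactly when $h\in W_0$. After multiplying $\varphi_r$ by $2^{pj(r)}$ for a sufficiently large fixed $p$, we have
$$\lim_{\mathcal U}|\langle\varphi_r,w_r(h)\rangle|=\begin{cases}0,&h\in D\cap W_0,\\ \infty,&h\in D\setminus W_0.\end{cases} \tag{10}$$

The sequence $(|\varphi_r|)$ is still moderate, so $|\varphi_r|\le2^{j(r)^2}$ for almost all $r$. For these $r$, choose $\psi_r\in\Psi_{j(r)}$ with $|\psi_r-\varphi_r|\le1$. Since $\lim_{\mathcal U}|w_r(h)|=0$ for $h\in\mathbf Q$, (10) remains true with $\psi_r$ in place of $\varphi_r$. Hence, for almost all $r$, the point $(r,\psi_r)$ lies in all the sets of (9) associated with $B$ and $D$.

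Let $\mathcal V$ be an ultrafilter containing the sets (9). It lies over $\mathcal U$. If $h\in W_0$, then $C(kh)\in\mathcal V$ for all $k\in\mathbb N$, so $h\in W$. If $h\in\mathbf Q\setminus W_0$, then $C(h)\notin\mathcal V$, so $h\notin W$. Thus $W=W_0$. ∎

## 5. Proof of Theorem A

Regard $\mathcal V$ as an ultrafilter on $\mathbb N$ concentrated on $\Omega$. It is free because $\mathcal U$ is free. Fix $X\in\mathfrak X$, and let $(e_n)$ be the sequence from Section 3.

**Existence of expansions.** Let $x\in X$. By Lemma 5(1), there is $a=(h,b)\in\mathcal S$ with $\sigma(a)=x$. By Lemma 4, $h\in\mathbf Q$. By Proposition 6 and Lemma 5(2), we may subtract an element of $\ker\sigma$ from $a$ to obtain $h\in W$. Since $\|L_ru_\psi\|\le6$, estimate (8) gives
$$\lim_{\mathcal V}s_{r,\psi}(a)=\lim_{\mathcal U}\Sigma_r(a)=x.$$

**Uniqueness.** Let $a=(h,b)$ be any coefficient sequence with $\lim_{\mathcal V}s_{r,\psi}(a)=0$. By Lemma 4, $h\in\mathbf Q$. So (8) gives
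$$\lim_{\mathcal V}\Big(\Sigma_r(a)+\langle\psi,w_r(h)\rangle L_ru_\psi\Big)=0. \tag{11}$$

Let $g_{r,\psi}(x)$ be the $u_\psi$-coordinate of $(Gx)_r$ with respect to the unit vector basis of $E_{j(r)}$. Then $\|g_{r,\psi}\|\le2$ and $g_{r,\psi}(L_ru_\psi)=1$. This functional vanishes on the range of $L_q$ for $q\ne r$ and on every $z_m$. It also vanishes on every $v_m$, because $(Gv_m)_r\in\mathbb K^{j(r)}$. Hence $g_{r,\psi}(\Sigma_r(a))=0$.

Applying $g_{r,\psi}$ in (11) shows that $h\in W$. Then (11) shows that $a\in\ker\sigma$. Therefore $h\in W\cap VN_X=\{0\}$, and Lemma 5(2) gives $a=0$.

Thus $(e_n)$ is a $\mathcal V$-basis of $X$.

**Failure of individual brackets.** Fix $0\ne z\in Z_1$. Take $h=0$, and choose $b$ so that
$$\sum_{q<r}\sum_{m\in J_q}b_mz_m=\alpha_rz\qquad(r\ge2).$$
Each inner sum has norm at most $\|z\|$. By (7), the series $\sum_r\sum_{m\in J_r}b_m\kappa_mv_m$ converges to some $x\in X$. For $a=(0,b)$ we get
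$$s_{r,\psi}(a)=\Sigma_r(a)=x+\alpha_rz+o(1)\qquad(r\to\infty).$$
So $a$ is the $\mathcal V$-expansion of $x$.

Suppose its partial sums converge to $x$ along a set $A\in\mathcal V$. We may assume $A\subset\Omega$. The set $B$ of rounds occurring in $A$ belongs to $\mathcal U$, and $(\alpha_r)_{r\in B}$ converges to zero. This contradicts Lemma 1.

**Discontinuity.** Take $0\ne a\in\ker\sigma$, and choose $p$ with $a_p\ne0$. Then $\lim_{\mathcal U}\Sigma_r(a)=0$, whereas $e_p^*(\Sigma_r(a))=a_p$ for all large $r$. So $e_p^*$ is discontinuous.

A change of one vector makes all the functionals discontinuous. For each $n\ne p$, at most one scalar $c$ makes $e_n^*-ce_p^*$ continuous. Choose scalars $c_n$ avoiding these values, with $\sum_{n\ne p}|c_n|\|e_n\|<\infty$. Replace $e_p$ by
$$\tilde e_p=e_p+\sum_{n\ne p}c_ne_n,$$
and put $\tilde e_n=e_n$ for $n\ne p$. Under the bijective change of coefficients $\tilde a_p=a_p$, $\tilde a_n=a_n-c_na_p$, we have, for $n\ge p$,
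$$\sum_{k\le n}\tilde a_k\tilde e_k-\sum_{k\le n}a_ke_k=a_p\sum_{k>n}c_ke_k\longrightarrow0.$$
Hence $(\tilde e_n)$ is again a $\mathcal V$-basis without individual brackets. Its coordinate functionals are $e_p^*$ and $e_n^*-c_ne_p^*$ for $n\ne p$, and all of them are discontinuous. ∎

## 6. Proof of Theorem B

Scalars are real in this section. For $u:\ell_2^n\to E$, put $\ell(u)=(\mathbb E\|ug\|^2)^{1/2}$, where $g$ is a standard Gaussian vector. We use two published results.

- **Pisier's space** ([P2]; see also [P3, Chapter 10]). There are a separable infinite-dimensional Banach space $\mathcal P$ and $\delta>0$ such that $\mathcal P$ and $\mathcal P^*$ have cotype 2, and every bounded finite-rank projection $Q$ on $\mathcal P$ satisfies $\|Q\|\ge\delta\sqrt{\operatorname{rank}Q}$.
- **The $\ell$-position** (Lewis, Figiel–Tomczak-Jaegermann and Pisier; see [P4, Chapters 2–3]). Every $n$-dimensional normed space $E$ admits an isomorphism $u:\ell_2^n\to E$ with $\ell(u)\,\ell((u^{-1})^*)\le Cn\log(2n)$, where $C$ is absolute.

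We first show that the projection estimate survives, up to logarithms, in subspaces of finite codimension. The next lemma is a quantitative form of Pisier's lifting theorem for quotients by $K$-convex subspaces, and uses his semigroup method (see [P1, P3, P4]).

**Lemma 7.** *Let $Z$ be a subspace of a Banach space $E$ with $\dim Z\le k$, where $k\ge1$. Let $q:E\to E/Z$ be the quotient map. Every $v:\ell_2^n\to E/Z$ has a lift $\tilde v:\ell_2^n\to E$ with $q\tilde v=v$ and*
$$\ell(\tilde v)\le C\log(2k)\,\ell(v),$$
*where $C$ is absolute.*

*Proof.* Replacing $E$ by $q^{-1}(\operatorname{ran}v)$, we may assume that $E$ is finite-dimensional. Choose a Borel map $F:\mathbb R^n\to E$ with $qF(g)=vg$ and $\|F(g)\|\le2\|vg\|$. Norms of functions below are taken in Gaussian $L_2(E)$. Put $\mu=\|F\|\le2\ell(v)$.

Let $F=\sum_{d\ge0}F_d$ be the Hermite expansion, grouped by degree. Then $\tilde v=F_1$ is a linear lift of $v$, and $F_d$ is $Z$-valued for $d\ne1$. By Mehler's formula, $T_sF=\sum_ds^dF_d$ has norm at most $\mu$ for $-1\le s\le1$.

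The function $T_{1/2}F-\frac12F$ is $Z$-valued and has norm at most $\frac32\mu$. Its component of degree $d$ is $(2^{-d}-\frac12)F_d$. By John's theorem, $Z$ is $\sqrt k$-isomorphic to a Hilbert space, so the projection onto each degree has norm at most $\sqrt k$ on $L_2(Z)$. Thus
$$\|F_d\|\le6\sqrt k\,\mu\qquad(d\ne1).$$

Let $m$ be the least integer with $2^m\ge6\sqrt k$. The polynomial $P(s)=\sum_{d\le m}s^dF_d$ satisfies
$$\|P(s)\|\le\mu+6\sqrt k\,2^{-m}\mu\le2\mu\qquad(|s|\le\tfrac12).$$
Bernstein's inequality on $[-\frac12,\frac12]$, applied after composing with a norming functional, gives $\ell(\tilde v)=\|P'(0)\|\le4m\mu$. ∎

**Proposition 8.** *There is $c>0$ such that the following holds. If $Y\subset\mathcal P$ is a closed subspace of codimension at most $k$, where $k\ge1$, and $Q$ is a bounded projection on $Y$ of rank $n\ge1$, then*
$$\|Q\|\ge\frac{c\sqrt n}{\log(2n)\log(2k)}.$$

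*Proof.* Constants denoted by $C$ depend only on $\mathcal P$.

First let $T$ be an operator from $\ell_2^n$ into $\mathcal P$ or $\mathcal P^*$. Choose an orthonormal basis $(f_i)$ successively, so that $f_i$ maximizes $\|Tf\|$ among the unit vectors orthogonal to its predecessors. The numbers $\|Tf_i\|$ are nonincreasing, and cotype 2 gives $\sum_i\|Tf_i\|^2\le C\ell(T)^2$. Hence $T$ has norm at most $C\ell(T)/\sqrt n$ on a subspace of codimension $\lfloor n/3\rfloor$.

Now choose $u:\ell_2^n\to QY$ in $\ell$-position. Apply Lemma 7 to
$$v=(u^{-1}Q)^*:\ell_2^n\to Y^*=\mathcal P^*/Y^\perp.$$
Since $\ell(v)\le\|Q\|\,\ell((u^{-1})^*)$, the lift $\tilde v:\ell_2^n\to\mathcal P^*$ satisfies
$$\ell(u)\ell(\tilde v)\le Cn\log(2n)\log(2k)\|Q\|.$$
Define $A:\mathcal P\to\ell_2^n$ by $\langle Ax,g\rangle=(\tilde vg)(x)$. It extends $u^{-1}Q$, so $Au$ is the identity.

By the first observation, there is a subspace $H\subset\ell_2^n$ with $\dim H\ge n/3$ and
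$$\|u|_H\|\,\|\tilde v|_H\|\le C\ell(u)\ell(\tilde v)/n.$$
Let $P_H$ be the orthogonal projection onto $H$. Then $uP_HA$ is a projection on $\mathcal P$ of rank $\dim H$. Therefore
$$\delta\sqrt{n/3}\le\|uP_HA\|\le\|u|_H\|\,\|\tilde v|_H\|\le C\log(2n)\log(2k)\|Q\|.\qquad∎$$

*Proof of Theorem B.* Let $(e_n,e_n^*)\subset\mathcal P\times\mathcal P^*$ be biorthogonal, with partial sum projections $S_n$. For an integer $q\ge2$, put $N=2^q$ and
$$Y_q=\bigcap_{N<i\le2N}\ker e_i^*.$$
On $Y_q$ we have $S_n=S_N$ for all $N\le n\le2N$.

For $l=1,2,3$ we choose unit vectors $x_{q,l}\in Y_q$ and norm-one functionals $\varphi_{q,l}$ such that
$$\varphi_{q,i}(S_Nx_{q,l})=0\quad(i<l),\qquad \varphi_{q,l}(S_Nx_{q,l})\ge\Lambda_q:=c'2^{q/2}q^{-2}, \tag{12}$$
where $c'>0$ does not depend on $q$. At step $l$, consider
$$Y=Y_q\cap\bigcap_{i<l}\ker(\varphi_{q,i}\circ S_N).$$
This subspace has codimension at most $N+2$ and is invariant under $S_N$. The restriction $S_N|_Y$ is a projection of rank between $N-2$ and $N$. Proposition 8 supplies $x_{q,l}$, and we let $\varphi_{q,l}$ norm $S_Nx_{q,l}$.

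Let $\xi_{q,l}$ be independent random variables, uniform on $[-1,1]$, and put
$$x=\sum_{q\ge2}q^{-2}\sum_{l=1}^3\xi_{q,l}x_{q,l}.$$
The series converges absolutely.

Fix $2^q\le n<2^{q+1}$, and condition on all the variables except $\xi_{q,1},\xi_{q,2},\xi_{q,3}$. The map
$$(\xi_{q,l})_{l\le3}\longmapsto\big(\varphi_{q,i}(S_nx)\big)_{i\le3}$$
is affine. By (12), its linear part is triangular with determinant at least $(\Lambda_q/q^2)^3$. If $\|S_nx\|\le q$, its value lies in $[-q,q]^3$. Comparing volumes gives
$$\mathbb P\big(\|S_nx\|\le q\big)\le(q^3/\Lambda_q)^3\le Cq^{15}2^{-3q/2}.$$
There are $2^q$ values of $n$ for each $q$, and $\sum_qq^{15}2^{-q/2}<\infty$. By the Borel–Cantelli lemma, $\|S_nx\|\to\infty$ almost surely. ∎

## 7. Proof of Theorem C

Let $(e_n)$ be an $\mathcal F$-basis with continuous coordinates, and fix $x\in X$. The operators $R_n=I-S_n$ are bounded, and the span of $(e_n)$ is dense. So we can choose inductively integers $1=n_0<n_1<\cdots$ and vectors $x_j\in\operatorname{span}(e_1,\dots,e_{n_j})$ such that $y_j=x-x_j$ satisfies
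$$\|y_j\|\le2^{-j},\qquad \|R_ny_j\|\le2^{-j}\quad(n\le n_{j-1}).$$
For $n\ge n_j$ we have $R_ny_j=R_nx$.

Put $y'=\sum_{j\text{ even}}y_j$ and $y''=\sum_{j\text{ odd}}y_j$. Then
$$A=\{n:\|R_ny'\|\le1\text{ and }\|R_ny''\|\le1\}\in\mathcal F.$$

Let $n\in A$ with $n_{j-1}<n\le n_j$. Apply $R_n$ to whichever of the two series omits the index $j$. That series has $\lfloor j/2\rfloor$ terms of index less than $j$, and each contributes $R_nx$. The remaining terms contribute a vector of norm at most $1$. Hence
$$\lfloor j/2\rfloor\,\|R_nx\|\le2.$$
So $(S_nx)_{n\in A}$ converges to $x$. ∎
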